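# Rational Synthesis in Polynomial Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *rational synthesis*, a leader commits to a strategy and the other players, the followers, respond with an equilibrium. The question is whether the leader can secure her goal against every such response. For Nash equilibria and parity, Streett, Rabin or Muller goals, the problem has been known since 2016 to lie between PSPACE and EXPTIME. For parity goals and a fixed number of players, it has been known to be in PSPACE, but only to be NP-hard and coNP-hard. We close both gaps. The problem is in PSPACE for all these goals and any number of followers, even in concurrent games, and it is PSPACE-hard for parity goals with just two followers. The same bounds hold when the followers may form coalitions from a given list and stability is defined by the core. The lower bound comes from a classification of all fixed Boolean combinations of parity conditions. This classification also settles the complexity of doomsday equilibria with parity goals.

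**Keywords:** Concurrent games; Rational synthesis; Nash equilibrium; Core; Parity games

## 1. Introduction

A program that runs an auction, schedules deliveries or routes traffic works among agents that its designer does not control. Classical synthesis treats these agents as hostile, and so rejects many programs that would serve perfectly well. The agents usually have goals of their own, and a program need only be correct against behaviour that makes sense in the light of those goals.

*Rational synthesis* [8, 12] makes this precise. One player, the *leader*, announces a strategy, and the *followers* then play a Nash equilibrium of the game that remains. In the non-cooperative version of the problem, which is our subject, the leader must achieve her goal whichever equilibrium they choose.

Condurache, Filiot, Gentilini and Raskin [5] studied its complexity in turn-based games, and Condurache, Oualhadj and Troquard [6] in concurrent games. Their bounds are tight for safety, reachability, Büchi and co-Büchi goals. They are not tight for the goals that can express every ω-regular property, and later work still records the gaps [1, 2]. We obtain the following.

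| Goals | Followers | Known [5, 6] | This article |
|---|---|---|---|
| Parity, Streett, Rabin, Muller | unbounded | PSPACE-hard, in EXPTIME | PSPACE-complete |
| Parity | fixed number | NP-hard, coNP-hard, in PSPACE | PSPACE-complete from two followers on |

Our arguments have a parallel in the analysis of the *core* by Gutierrez, Kowara, Kraus, Steeples and Wooldridge [9], which rests on two observations. First, the stability of an outcome depends only on who loses and on which coalitions are *fulfilled*, meaning that they can win whatever the others do. Second, a fulfilled coalition can be *locked in*: its guarantee survives any later change by other players. A process that locks in one coalition after another therefore stops after few steps. They use this to prove that the core is never empty.

In synthesis, it is the leader who decides which players are fulfilled, and both observations have analogues.

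- For the upper bound, we let her lock players in explicitly. There are exponentially many possible records of her commitments, but the record changes only a few times along a play. For Nash equilibria, this bookkeeping is essentially that of [5, 6]. The new step is to solve the resulting game without building it.
- For the lower bound, we force her to make one follower fulfilled while a second is fulfilled already. She then faces a combination of three parity conditions, and we show that such combinations are PSPACE-hard.

**Structure of the paper.**

- Section 2 fixes notation and states the results that we cite.
- Section 3 defines the synthesis problems and places them in PSPACE.
- Section 4 classifies Boolean combinations of parity conditions and derives the lower bounds.
- Section 5 discusses related work and the limits of our results.

## 2. Preliminaries

### 2.1 Games

A **game** has players $0,1,\dots,k$, where $0$ is the leader and $1,\dots,k$ are the followers. It consists of:

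- a finite set $\mathrm{St}$ of **states**, with an initial state $s^0$;
- a finite, non-empty set $\mathrm{Ac}_i(s)$ of **actions** for each player $i$ and state $s$;
- a **transition function**, given as an explicit table, which maps a state and one action per player to a state;
- a **goal** $\gamma_i$ for each player $i$.

A **play** is an infinite sequence of states and action profiles that starts in $s^0$ and respects the transition function. A **history** is a finite prefix of a play that ends in a state. A **strategy** maps each history to an available action. Thus strategies are deterministic, and past actions are observable.

A game is **turn-based** if at most one player has a choice in each state. We then describe it as a graph whose states are owned by players.

If $a$ is a joint action of the followers, $a_C$ is its restriction to a set $C$ of followers, and $a_{-j}$ is its restriction to the followers other than $j$.

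### 2.2 Goals

A goal is a Boolean formula whose variables are the states. For $U\subseteq\mathrm{St}$, we write $U\models\gamma$ if $\gamma$ holds when exactly the states in $U$ are set to true. A play satisfies $\gamma$ if the set of states that it visits infinitely often does. A player is a **winner** of a play if it satisfies his goal, and a **loser** otherwise. These are Muller goals in Emerson–Lei form. Streett, Rabin and explicit Muller goals translate into this form in polynomial time.

So do **parity** goals. Here each state has a natural number as its priority, and the largest priority seen infinitely often must be even. The negation of a parity goal is a parity goal. A conjunction of parity goals is a Streett goal, and a disjunction is a Rabin goal, in each case of polynomial size.

### 2.3 Zero-Sum Games

We also use two-player, turn-based, zero-sum games between Eve and Adam. We need three facts.

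1. Such games are determined when the winning condition is Borel [13].
2. On finite graphs, deciding whether Eve wins is NP-complete for disjunctions of parity conditions and coNP-complete for conjunctions. Hardness holds with two conditions [4].
3. Whether a finite graph has an infinite path satisfying a Streett condition can be decided in polynomial time [7].

## 3. Synthesis Against Rational Followers

### 3.1 Defining Stability

Fix a strategy $\sigma_0$ for the leader. A **profile** consists of one strategy per follower, and together with $\sigma_0$ it generates a play. Every play consistent with $\sigma_0$ is generated by some profile.

A profile is a **Nash equilibrium** if no losing follower can become a winner by changing only his own strategy.

Following [9], a non-empty set $C$ of followers is **fulfilled** if it has a joint strategy such that every play consistent with that strategy and with $\sigma_0$ satisfies $\bigwedge_{j\in C}\gamma_j$. Let $\mathcal C$ be a list of non-empty sets of followers that includes all singletons. A profile is in the **$\mathcal C$-core** if no fulfilled member of $\mathcal C$ consists entirely of losers. When $\mathcal C$ lists every coalition, this is the core of [9], applied to the game left by $\sigma_0$.

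**Example 1.** Let $H$ be a graph whose states are divided between Eve and Adam, and let $\gamma_0,\gamma_1,\gamma_2$ be parity conditions on it. We build a turn-based game $\widehat H$ with two followers. The leader owns Eve's states, and follower 2 owns Adam's. There are four new states:

- the initial state $p$, where follower 2 moves to $\mathit{all}$ or to $q$;
- the state $q$, where follower 1 moves to $\mathit{two}$ or to the initial state of $H$;
- the sink $\mathit{all}$, in which every player wins;
- the sink $\mathit{two}$, in which only follower 2 wins.

Follower 2 is always fulfilled, so the leader can ignore the plays that he loses. To keep the followers out of $\mathit{two}$, however, she must make follower 1 fulfilled as well. That obliges her to satisfy $\gamma_1$ on every play in $H$, including those that she could otherwise ignore. We return to this game in Section 4.

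### 3.2 Decision Problems

> **NASH SYNTHESIS**
> *Given*: A game.
> *Question*: Is there a strategy $\sigma_0$ under which every Nash equilibrium generates a play satisfying $\gamma_0$?

> **CORE SYNTHESIS**
> *Given*: A game and a list $\mathcal C$.
> *Question*: Is there a strategy $\sigma_0$ under which every profile in the $\mathcal C$-core generates a play satisfying $\gamma_0$?

In either case, we call such a strategy a **solution**. The first problem is the one studied in [5, 6]. The second covers, for instance, all coalitions up to a fixed size.

### 3.3 Characterising Solutions

We begin by describing Nash equilibria in terms of fulfilment. Fix $\sigma_0$, and consider only histories and plays consistent with it.

Given a history $h$ and a follower $j$, consider the following zero-sum game from $h$. In each round, the other followers choose their actions first. Then $j$ chooses his, with the aim of satisfying $\gamma_j$. We say that $j$ is **fulfilled after $h$** if he has a winning strategy in this game, and we call it a *winning response*. Otherwise the other followers have a winning strategy, by determinacy. Since they move first, it is an ordinary joint strategy, and we say that it *punishes* $j$.

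Follower $j$ can **escape** from a play at round $t$ if he has an action $b$ with the following property. If we keep the rounds before $t$ and replace his action in round $t$ by $b$, then he is fulfilled after the resulting history.

**Lemma 1.** *A play consistent with $\sigma_0$ is generated by a Nash equilibrium if and only if no losing follower can escape from it.*

*Proof.* Suppose that a profile generates the play $\rho$, and that a loser $j$ can escape at round $t$ using $b$. He can follow $\rho$ up to round $t$, play $b$, and then use a winning response. He can carry out that response because the strategies of the others are fixed and deterministic. So the profile is not an equilibrium.

Conversely, suppose that no loser can escape. Let all followers follow $\rho$. If the first round that differs from $\rho$ differs only in the action of a loser $j$, then $j$ is not fulfilled after that round, and the others switch to punishing him. Winners cannot improve, and any deviation by a loser either reproduces $\rho$ or is punished. ∎

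We now let the leader declare who is fulfilled. This leads to zero-sum games of the following kind.

A **layered game** has a set $\mathrm{St}$ of states and a finite set of *layers*, each with a rank in $\{0,\dots,m\}$. A position is a pair $(s,\lambda)$ of a state and a layer. In each round, Eve chooses a move and then Adam chooses a reply, each from a finite non-empty set. Together these determine the next position, whose layer is either unchanged or of strictly greater rank. Every play therefore settles in some layer $\lambda$. Eve wins if the set of states visited infinitely often satisfies a formula $\Psi_\lambda$ attached to that layer.

The **Nash locking game** has as layers the pairs $(O,E)$ of disjoint sets of followers. The followers in $O$ are currently locked in. Those in $E$ have turned down an action that would have secured their goal. The others are *free*. At a position $(s,(O,E))$, a round proceeds as follows.

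1. Eve chooses an action for the leader. For each follower $j\notin E$, she also chooses a partial function $r_j$ from the joint actions of the other followers at $s$ to $\mathrm{Ac}_j(s)$. This function must be total if $j\in O$.
2. Adam chooses a joint action $a$ for the followers, and the state is updated by the transition function.
3. Each $j\notin E$ for which $r_j(a_{-j})$ is defined is placed in $O$ if $a_j=r_j(a_{-j})$, and is moved to $E$ otherwise. All other followers keep their status.

The rank of $(O,E)$ is $|O|+2|E|$. It is at most $2k$, and it increases whenever the layer changes. The winning condition is
$$\Psi_{(O,E)}\;=\;\bigwedge_{j\in O}\gamma_j\;\wedge\;\Big(\gamma_0\vee\bigvee_{j\in E}\neg\gamma_j\Big).$$

**Lemma 2.** *NASH SYNTHESIS has a solution if and only if Eve wins the Nash locking game from $(s^0,(\emptyset,\emptyset))$.*

Informally, Eve must keep every promise that is still in force. She is excused a bad play only if some follower refused a promise and went on to lose.

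*Proof.* Suppose that Eve has a winning strategy. Adam's replies are exactly the followers' actions, so each history consistent with her choice of actions determines the current layer and her next move. Let $\sigma_0$ play the leader's action from that move.

If $j\in O$ after a history $h$, then $j$ is fulfilled after $h$. Indeed, by always playing $r_j(a_{-j})$ he stays in $O$, and the winning condition then gives $\gamma_j$.

Now let $\rho$ be a play that is consistent with $\sigma_0$ and violates $\gamma_0$. By the winning condition, some loser $j$ enters $E$. In the round in which he does so, the action $r_j(a_{-j})$ would have placed him in $O$. So he can escape from $\rho$, and by Lemma 1 no equilibrium generates $\rho$. Hence $\sigma_0$ is a solution.

For the other direction, let $\sigma_0$ be a solution. Eve chooses the leader's actions according to $\sigma_0$. For a free follower $j$, she defines $r_j(a_{-j})$ exactly when some action of $j$, played against $a_{-j}$, leaves him fulfilled. In that case she picks such an action. When $j$ enters $O$, she fixes a winning response for him, and takes $r_j$ from it for as long as he stays in $O$.

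Consider any resulting play, and let $(O,E)$ be its final layer. Each $j\in O$ has followed a winning response, so $\gamma_j$ holds. If $\gamma_0$ fails, the play is not generated by an equilibrium. By Lemma 1, some loser $j$ can escape at some round. After that round he is not free, and as a loser he is not in the final set $O$. So he is in $E$, and $\Psi_{(O,E)}$ holds. ∎

For the core, all promises are made at the start. The **core locking game** has as layers the pairs $(\mathcal K,\mathcal O)$ with $\mathcal O\subseteq\mathcal K\subseteq\mathcal C$, and the rank of such a layer is $|\mathcal K\setminus\mathcal O|$. Eve chooses an action for the leader and a joint action $b^C$ for each $C\in\mathcal O$. Adam chooses a joint action $a$ for the followers. The state is updated, $\mathcal K$ is unchanged, and $\mathcal O$ becomes $\{C\in\mathcal O: a_C=b^C\}$. The winning condition is
$$\Psi_{(\mathcal K,\mathcal O)}\;=\;\bigwedge_{C\in\mathcal O}\,\bigwedge_{j\in C}\gamma_j\;\wedge\;\Big(\gamma_0\vee\bigvee_{C\in\mathcal K}\,\bigwedge_{j\in C}\neg\gamma_j\Big).$$

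**Lemma 3.** *CORE SYNTHESIS has a solution if and only if Eve wins the core locking game from $(s^0,(\mathcal K,\mathcal K))$ for some $\mathcal K\subseteq\mathcal C$.*

*Proof.* By definition, $\sigma_0$ is a solution exactly when every consistent play that violates $\gamma_0$ has a fulfilled member of $\mathcal C$ among its losers.

Given a solution, let $\mathcal K$ consist of the fulfilled members of $\mathcal C$, and fix a fulfilling strategy for each. Eve plays $\sigma_0$ and takes each $b^C$ from the strategy fixed for $C$. A coalition that stays in $\mathcal O$ for ever has followed that strategy, which gives the first conjunct. The second holds because $\sigma_0$ is a solution.

Conversely, a winning strategy for Eve defines $\sigma_0$ as in Lemma 2. Any $C\in\mathcal K$ can stay in $\mathcal O$ by always playing $b^C$, so it is fulfilled by the first conjunct. The second conjunct then shows that $\sigma_0$ is a solution. ∎

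### 3.4 Solving Layered Games

Both locking games can have exponentially many layers, and exponentially many moves at each position. Neither needs to be stored.

We say that a family of layered games is **polynomially presented** if the following hold, relative to the size of the input:

- the number of states and the maximal rank $m$ are polynomial;
- layers, moves and replies are strings of polynomial length;
- legality of moves and replies, successor positions, and the formulae $\Psi_\lambda$ can be computed in polynomial time.

**Lemma 4.** *The winner of a polynomially presented layered game can be decided in polynomial space.*

The recursion within a layer is McNaughton's [14], arranged so that it refers only to sets of states and to a one-step operator.

*Proof.* Let $W(\lambda)$ be the set of states $s$ such that Eve wins from $(s,\lambda)$. For $X\subseteq\mathrm{St}$, let $\mathrm{Pre}_\lambda(X)$ be the set of states $s$ such that Eve has a move at $(s,\lambda)$ after which every reply leads either

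- to $(s',\lambda)$ with $s'\in X$, or
- to $(s',\lambda')$ with $\lambda'\ne\lambda$ and $s'\in W(\lambda')$.

For disjoint sets $U,T\subseteq\mathrm{St}$, we define a truncated game on the positions $(s,\lambda)$ with $s\in U$. If play reaches $(s',\lambda')$ with $\lambda'\neq\lambda$, it stops, and Eve wins if and only if $s'\in W(\lambda')$. If it reaches $(s',\lambda)$ with $s'\notin U$, it stops, and Eve wins if and only if $s'\in T$. Infinite plays are judged by $\Psi_\lambda$.

Let $\mathrm{Win}_\lambda(U,T)\subseteq U$ be Eve's winning set in this game. All these games are determined, and finite prefixes do not affect the winning conditions of the layered game. Hence
$$W(\lambda)=\mathrm{Win}_\lambda(\mathrm{St},\emptyset),\qquad \mathrm{Win}_\lambda(\emptyset,T)=\emptyset .$$

Now let $U\neq\emptyset$. For $u\in U$ and $Z\subseteq U$, put
$$D_u(Z)=\{u\}\cap\mathrm{Pre}_\lambda(T\cup Z),\qquad
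\Phi_u(Z)=D_u(Z)\cup\mathrm{Win}_\lambda\big(U\setminus\{u\},\,T\cup D_u(Z)\big).$$
Each $\Phi_u$ is monotone. We claim that $\mathrm{Win}_\lambda(U,T)$ is

- (a) the greatest fixed point of $Z\mapsto\bigcap_{u\in U}\Phi_u(Z)$, if $U\models\Psi_\lambda$;
- (b) the least fixed point of $Z\mapsto\bigcup_{u\in U}\Phi_u(Z)$, otherwise.

For (a), write $Y=\mathrm{Win}_\lambda(U,T)$. A winning strategy never visits a state of $U\setminus Y$ before the game stops, so $Y\subseteq\mathrm{Pre}_\lambda(T\cup Y)$. Thus $u\in Y$ implies $u\in D_u(Y)$. From a state of $Y\setminus\{u\}$, a winning strategy reaches $u$ only if $u\in Y$. It therefore also wins the game truncated to $U\setminus\{u\}$ with target $T\cup D_u(Y)$. So $Y\subseteq\Phi_u(Y)$ for every $u$.

Next, suppose that $Z\subseteq\Phi_u(Z)$ for every $u\in U$. Starting in $Z$, Eve plays in phases, which cycle through the elements of $U$. Each phase starts in $Z$.

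- In phase $u$, until play is at $u$, she follows a strategy witnessing membership of $\mathrm{Win}_\lambda(U\setminus\{u\},T\cup D_u(Z))$.
- If play is at $u$, then $u\in D_u(Z)$, and she makes a move witnessing $u\in\mathrm{Pre}_\lambda(T\cup Z)$. Either the game stops and she wins, or the next phase starts in $Z$.

She wins every play that stops, and every play that stays in one phase for ever. A play with infinitely many phases visits exactly the states of $U$ infinitely often, so she wins it too. Hence $Z\subseteq Y$, and (a) follows from the Knaster–Tarski theorem.

For (b), we apply the same argument to Adam. His one-step operator is $X\mapsto\mathrm{St}\setminus\mathrm{Pre}_\lambda(\mathrm{St}\setminus X)$, and his target is $\mathrm{St}\setminus(U\cup T)$. By determinacy, his winning set in each truncated game is the complement of Eve's. His counterpart of $\Phi_u$ is therefore $Z\mapsto U\setminus\Phi_u(U\setminus Z)$. So $U\setminus Y$ is the greatest fixed point of the intersection of these maps, and taking complements gives (b).

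The claim yields a recursive procedure for $\mathrm{Win}_\lambda(U,T)$. It computes the fixed point by iteration. To evaluate $\mathrm{Pre}_\lambda$, it enumerates moves and replies, and recomputes $W(\lambda')$ whenever that set is needed. Each call stores a layer, a constant number of sets of states, a state, a move and a reply. Each nested call either keeps $\lambda$ and removes a state from $U$, or increases the rank. The depth of the recursion is thus at most $(m+1)(|\mathrm{St}|+1)$, and the total space is polynomial. ∎

**Theorem 1.** *NASH SYNTHESIS and CORE SYNTHESIS are in PSPACE.*

*Proof.* In the Nash locking game, ranks are at most $2k$. Each function $r_j$ has at most as many entries as the transition table, so the game is polynomially presented. Lemmas 2 and 4 give the first claim.

In the core locking game, ranks are at most $|\mathcal C|$, and a move lists one action and at most $|\mathcal C|$ joint actions. We try each $\mathcal K\subseteq\mathcal C$ in turn, reusing space, and apply Lemmas 3 and 4. ∎

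## 4. Parity Goals

With a fixed number of followers and parity goals, the formulae $\Psi_{(O,E)}$ are Boolean combinations of a fixed number of parity conditions. We first determine how hard such combinations are, and then return to synthesis.

### 4.1 Combining Parity Conditions

Fix a Boolean function $f:\{0,1\}^d\to\{0,1\}$. Given $d$ parity conditions, the **signature** of a play is the vector in $\{0,1\}^d$ that records which of them it satisfies.

> **$f$-PARITY GAME**
> *Given*: A finite graph whose states are divided between Eve and Adam, an initial state, and $d$ parity conditions.
> *Question*: Can Eve ensure that the signature $y$ of the play satisfies $f(y)=1$?

The problem is trivial if $f$ is constant, and it is an ordinary parity game if $f$ is a literal. It is NP-complete if $f$ is a disjunction of two or more literals on distinct variables, and coNP-complete if $f$ is such a conjunction [4]. The next theorem covers all remaining functions.

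**Theorem 2.** *If $f$ is not constant, not a conjunction of literals and not a disjunction of literals, then $f$-PARITY GAME is PSPACE-complete.*

For example, the exclusive-or of two parity conditions is already PSPACE-complete. The proof uses two lemmas. The first is a game for quantified Boolean formulae, in the style of Hunter and Dawar [11].

Let $\theta=Q_nx_n\cdots Q_1x_1\,\varphi$, where $\varphi$ is a non-empty conjunction of non-empty clauses. Note that larger indices are further out. The graph $H_\theta$ has an initial state, a state for each clause, and a state for each literal. In the initial state, Adam chooses a clause. Eve then chooses one of its literals, and play returns to the initial state.

The **leading variable** of a play is the variable $x_i$ of largest index that has a literal visited infinitely often. The play is **mixed** if both $x_i$ and $\neg x_i$ are visited infinitely often. We consider the following winning condition for Eve:

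> (∗) Either the leading variable is existential and the play is not mixed, or the leading variable is universal and the play is mixed.

**Lemma 5.** *Eve can ensure (∗) in $H_\theta$ if and only if $\theta$ is true.*

*Proof.* Suppose that $\theta$ is true. Choose Skolem functions, which give each existential variable a value depending on the universal variables of larger index, so that $\varphi$ always holds. Eve stores a value for each universal variable, and these values determine a satisfying assignment. At a clause, she chooses a literal that is true under this assignment. If its variable is universal, she then flips the stored value of that variable.

Let $x_i$ be the leading variable of a resulting play. From some point on, no literal of larger index is chosen, so the stored values of larger index stay constant. If $x_i$ is existential, its value then stays constant too, and the play is not mixed. If $x_i$ is universal, its value changes exactly when one of its literals is chosen. Its two literals then alternate, and the play is mixed. So (∗) holds.

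Now suppose that $\theta$ is false. Adam chooses functions that give each universal variable a value depending on the existential variables of larger index, so that $\varphi$ always fails. He stores a value for each existential variable, and always moves to a clause that is false under the resulting assignment. The literal that Eve chooses is therefore false. If its variable is existential, Adam flips the stored value.

As before, the stored values of index larger than the leading variable are eventually constant. If the leading variable is universal, its value is eventually constant, and the play is not mixed. If it is existential, its literals alternate, and the play is mixed. So (∗) fails. ∎

For $u,v,w\in\{0,1\}^d$, we say that $w$ lies **between** $u$ and $v$ if $w_j\in\{u_j,v_j\}$ for every $j$.

**Lemma 6.** *Let $A\subseteq\{0,1\}^d$ be non-empty. If $A$ contains every vector that lies between two of its members, then $A$ is defined by a conjunction of literals.*

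*Proof.* Let $z$ agree with $A$ on all coordinates on which $A$ is constant. It suffices to show that $z\in A$. Take any $u\in A$. If $u_j\neq z_j$, then some $v\in A$ has $v_j=z_j$. Changing coordinate $j$ of $u$ gives a vector between $u$ and $v$, which is therefore in $A$. Repeating this step turns $u$ into $z$. ∎

*Proof of Theorem 2.* Membership is Lemma 4 with a single layer.

For hardness, note that $f^{-1}(1)$ and $f^{-1}(0)$ are both non-empty, and that neither is defined by a conjunction of literals. By Lemma 6, there are two triples $(u,v,w)$, each with $w$ between $u$ and $v$:

- an *existential triple*, with $f(u)=f(v)=1$ and $f(w)=0$;
- a *universal triple*, with $f(u)=f(v)=0$ and $f(w)=1$.

Given $\theta$, we define $d$ priority functions $\pi_1,\dots,\pi_d$ on $H_\theta$. States other than literals have priority $0$. For a variable $x_i$, let $(u,v,w)$ be the triple that matches its quantifier, and put
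$$\pi_j(x_i)=4i+(1-u_j)+2\,[u_j=w_j],\qquad
\pi_j(\neg x_i)=4i+(1-v_j)+2\,[v_j=w_j].$$
Here $[\,\cdot\,]$ is $1$ if the condition inside holds, and $0$ otherwise.

Consider a play with leading variable $x_i$. Both priorities above lie in $\{4i,\dots,4i+3\}$. So, for each $j$, the largest priority seen infinitely often belongs to a literal of $x_i$. There are three cases.

- If only $x_i$ recurs, the signature is $u$, because $\pi_j(x_i)$ is even exactly when $u_j=1$.
- If only $\neg x_i$ recurs, the signature is $v$, for the same reason.
- If the play is mixed, we use the fact that $w_j$ equals $u_j$ or $v_j$. The larger of the two priorities is then $4i+2+(1-w_j)$, so the signature is $w$.

By the choice of the triples, $f$ is true on the signature exactly when (∗) holds. By Lemma 5, we have reduced the validity of quantified Boolean formulae to $f$-PARITY GAME in polynomial time. ∎

### 4.2 Decision Problems

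We now return to the game $\widehat H$ of Example 1. Its goals are parity goals: each sink gets priority $0$ for its winners and $1$ for its losers, and $p$ and $q$ get priority $0$.

**Lemma 7.** *The following are equivalent:*

1. *Eve can ensure $\gamma_1\wedge(\gamma_0\vee\neg\gamma_2)$ in $H$.*
2. *NASH SYNTHESIS has a solution in $\widehat H$.*
3. *CORE SYNTHESIS has a solution in $\widehat H$, for any given list $\mathcal C$.*

*Proof.* Strategies for the leader in $\widehat H$ correspond to strategies for Eve in $H$.

Suppose that $\sigma_0$ ensures the condition in (1). Follower 2 is fulfilled, by moving to $\mathit{all}$. Follower 1 is fulfilled by entering $H$ whenever $q$ is reached, since he wins in $\mathit{all}$ and on every play in $H$. A play that violates $\gamma_0$ either ends in $\mathit{two}$, where follower 1 loses, or enters $H$, in which case follower 2 loses. In both cases a fulfilled follower loses. A profile generating this play is therefore neither a Nash equilibrium nor in the $\mathcal C$-core. So $\sigma_0$ solves both problems.

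Suppose instead that some play $\rho$ of $H$, consistent with $\sigma_0$, violates the condition. There are two cases.

- If $\rho$ violates $\gamma_1$, let follower 2 move to $q$ and follow $\rho$ inside $H$, and let follower 1 move to $\mathit{two}$. The only losing follower is follower 1, and his only alternative leads to $\rho$. So he has no profitable deviation, and he is not fulfilled.
- Otherwise $\rho$ satisfies $\gamma_1$ and $\gamma_2$ but not $\gamma_0$. Take any profile that generates $p\,q\,\rho$. It has no losing follower.

In both cases the profile is a Nash equilibrium, it lies in the $\mathcal C$-core, and the leader loses. So $\sigma_0$ solves neither problem. ∎

**Theorem 3.** *NASH SYNTHESIS and CORE SYNTHESIS are PSPACE-complete for parity, Streett, Rabin and Muller goals. Hardness holds for turn-based games with parity goals and any fixed number $k\ge2$ of followers.*

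Here Muller goals are given as formulae, as in Section 2.2.

*Proof.* Membership is Theorem 1. For hardness, consider $f(y_0,y_1,y_2)=y_1\wedge(y_0\vee\neg y_2)$. It is true on three vectors and false on five. Neither number is a power of two, so $f$ is neither a conjunction nor a disjunction of literals. Theorem 2 and Lemma 7 give hardness for $k=2$. For larger $k$, add followers who have no choices and always win. Finally, parity goals are special cases of the other three classes. ∎

Two followers are needed for this, unless NP = PSPACE. We include the following simple fact only to locate the threshold.

**Proposition 1.** *With parity goals and one follower, NASH SYNTHESIS is NP-complete.*

*Proof.* If some play consistent with $\sigma_0$ satisfies $\gamma_1$, then the equilibrium plays are exactly the consistent plays that satisfy $\gamma_1$. Otherwise, every consistent play is an equilibrium play. So $\sigma_0$ is a solution if and only if

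- (i) every consistent play satisfies $\gamma_0$, or
- (ii) every consistent play satisfies $\gamma_0\vee\neg\gamma_1$, and some consistent play satisfies $\gamma_1$.

For membership, consider the zero-sum game in which the leader moves first in each round. Case (i) is a parity game, and so is in NP.

For (ii), let $X$ be the set of states from which she can ensure $\gamma_0\vee\neg\gamma_1$. A strategy satisfying (ii) exists if and only if there is a play satisfying $\gamma_0\wedge\gamma_1$ along which each of her actions keeps all possible successors in $X$. Such a play is clearly necessary. It is sufficient because she can follow it, and switch to a winning strategy if the follower leaves it. The condition is monotone in $X$. We can therefore guess a subset of $X$ together with NP certificates for its members, and then look for the play in polynomial time.

For hardness, take a zero-sum game with objective $\gamma_0\vee\neg\gamma_1$, and give Eve's states to the leader and Adam's to the follower. Let the follower first choose between this game and a sink in which both players win. A solution exists if and only if Eve wins, and deciding this is NP-hard [4]. ∎

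### 4.3 Doomsday Equilibria

Theorem 2 also closes a gap left by Chatterjee, Doyen, Filiot and Raskin [3]. Consider a turn-based game with no distinguished leader. A tuple of strategies $(\sigma_i)$, one for each player, is a **doomsday equilibrium** if:

- its play satisfies every goal; and
- for each $i$, every play that is consistent with $\sigma_i$ and violates $\gamma_i$ violates every goal.

For parity goals, they show that deciding the existence of such an equilibrium is in PSPACE, NP-hard and coNP-hard.

**Corollary 1.** *Deciding whether a turn-based game with parity goals has a doomsday equilibrium is PSPACE-complete, even with three players.*

*Proof.* Membership is proved in [3]. The function $y_1\vee(\neg y_2\wedge\neg y_3)$ is true on five vectors and false on three. By Theorem 2, it is PSPACE-hard to decide whether Eve can ensure $\gamma_1\vee(\neg\gamma_2\wedge\neg\gamma_3)$ in a graph $H$ with three parity conditions.

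Give Eve's states to player 1 and Adam's to player 2. In a new initial state, player 2 moves either to a sink in which everyone wins or to a new state owned by player 3. There, player 3 moves either to a sink in which everyone loses or to $H$.

In any doomsday equilibrium, the strategy of player 1 must ensure Eve's objective in $H$. Conversely, suppose that player 1 has such a strategy, and let players 2 and 3 each move to the sink available to them. The resulting play satisfies every goal. Any play consistent with the strategy of player 2, or with that of player 3, ends in one of the two sinks. So these strategies form a doomsday equilibrium. ∎

## 5. Discussion and Related Work

### 5.1 Rational synthesis

Rational synthesis was introduced by Fisman, Kupferman and Lustig [8], and its non-cooperative version by Kupferman, Perelli and Vardi [12]. Characterisations such as Lemma 1 are standard in the study of equilibria on graphs [15].

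The closest work is [5, 6]. Those papers reduce the problem to a zero-sum game that records which followers have a winning strategy and which have deviated from one. They also observe that this record evolves monotonically. Lemma 2 is our presentation of that reduction, and we claim no novelty for it. They obtain polynomial space for the simpler goals by cutting plays off at polynomial length. For Muller goals, they solve the whole game in exponential time. Lemma 4 replaces this last step.

Other notions of rationality and other goals lead to different problems. Subgame-perfect equilibria are studied in [2], and quantitative reachability goals in [1].

### 5.2 Games with Muller conditions

Hunter and Dawar [11] proved that Muller games are PSPACE-complete under several representations of the winning condition, and Lemma 5 follows their use of quantified formulae. Chatterjee, Henzinger and Piterman [4] encode propositional satisfiability with two parity conditions, which corresponds to the case in which all variables are existential.

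The additional observation in Theorem 2 is that the same parity conditions can act as a disjunction at one variable and as a conjunction at the next. To our knowledge, the resulting classification is new. Fixed-point descriptions of Emerson–Lei games, related to the one in Lemma 4, are developed in [10].

### 5.3 Cooperating followers

Fulfilled coalitions, and the core that they define, are due to [9]. That paper concerns verification and does not consider a leader. Theorem 3 shows that allowing binding agreements does not change the complexity of synthesis, provided that the possible coalitions are listed in the input.

Our results have two limits. First, if every coalition is allowed implicitly, then the list $\mathcal C$ is exponential, and Theorem 1 gives only an EXPSPACE upper bound. We do not know the exact complexity of that variant. Second, our upper bounds assume that past actions are observable, whereas the strategies of [9] see only states. The distinction makes no difference in turn-based games, and so it does not affect our lower bounds. In concurrent games it can hide the identity of a deviator, and Lemma 1 does not cover that case.
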